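\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\tM}{\widetilde M}
\newcommand{\tH}{{\widetilde H}}
\newcommand{\tP}{\widetilde\Psi}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\cM}{\mathcal M_u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[When is the critical level virtually contact?]{When is the Ma\~n\'e critical level of the universal cover virtually contact?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paternain and Sorrentino proved that the level of a Tonelli Hamiltonian at the Ma\~n\'e critical value $c_u$ is not of virtual contact type if the base has dimension at least three. We replace this by a necessary and sufficient condition, valid in every dimension and also on twisted cotangent bundles. The level is virtually contact exactly when the universal cover is a plane and the minimizing measures with zero homotopy are carried by orbits which lift to simple closed curves, all with the same orientation. This happens on every orientable surface of positive genus. In dimension at least three, a regular critical level has a bounded contact primitive on its universal cover exactly when the Aubry set is empty. On every closed manifold of dimension at least two the critical level can be stable. We also answer the remaining three questions of Paternain and Sorrentino, on minimizing measures, the Peierls barrier and the Ma\~n\'e set.
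\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected manifold of dimension $d\geq2$ and $H:T^*M\to\R$ is a \emph{Tonelli Hamiltonian}: it is of class $C^2$, and on each fibre it is superlinear with positive definite Hessian. We write $L$ for the dual Lagrangian and $E=\partial_vL\cdot v-L$ for the energy. We identify $TM$ with $T^*M$ by the Legendre transform.

The variational theory of Mather \cite{Mat} and Ma\~n\'e \cite{Mane} singles out certain energies at which the symplectic geometry of the levels $\Sigma_k=H^{-1}(k)$ changes; see \cite{CFP,Con,CIPP}. Paternain and Sorrentino \cite{PS} studied the lowest of these, the critical value $c_u$ of the universal cover. They showed that $\Sigma_{c_u}$ is not of virtual contact type when $d\geq3$, proved that the Aubry set of the universal cover is a symplectic invariant, and asked four questions.

Our aim is to decide in all cases whether $\Sigma_{c_u}$ is of virtual contact type, and to see how far their conclusion can be strengthened. The four questions are answered along the way.

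\subsection{The critical value and its minimizing sets}

As in \cite{CFP}, we allow a magnetic term. Let $\sigma$ be a closed $2$-form on $M$ whose lift to the universal cover $\tM$ has a smooth bounded primitive $\theta$. The setting of \cite{PS} is $\sigma=0$, $\theta=0$. Norms on covering spaces always come from metrics on the base, and lifted objects usually keep their names. With $\pi$ the projection of a cotangent bundle, put
\[
\omega=dp\wedge dx+\pi^*\sigma,\qquad \Theta=p\,dx+\pi^*\theta,\qquad i_X\omega=-dH .
\]
Thus $d\Theta=\omega$ on $T^*\tM$, and the orbits of $X$ correspond to the Euler--Lagrange solutions of $L+\theta$. For an absolutely continuous curve $\g:[0,T]\to\tM$ set
\[
A(\g)=\int_0^T\big(L(\g,\dot\g)+\theta(\dot\g)\big)\,dt,\qquad A_k(\g)=A(\g)+kT .
\]
The \emph{critical value of the universal cover} is
\[
c=c_u(H)=-\inf\{A(\g)/T:\ \g\text{ is a closed curve in }\tM\}.
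\]
When $\sigma=0$, the same formula with null-homologous closed curves in $M$ gives the \emph{strict critical value} $c_0\geq c_u$. Constant curves show that $c\geq e:=-\min_xL(x,0)$. The level $\Sigma_e$ contains a critical point of $H$, while for $k>e$ the level $\Sigma_k$ is regular and is a sphere bundle over $M$. So $\Sigma_c$ is regular precisely when $c>e$.

We shall use the following objects, the last two only for $\sigma=0$.

\begin{itemize}
\item[1)] {\sc Mather set.} A closed curve $\g$ in $\tM$ defines a probability measure $\mu_\g$ on $TM$, equidistributed along the projection of $(\g,\dot\g)$. A \emph{minimizing measure with zero homotopy} is a weak limit of measures $\mu_{\g_n}$, where $\g_n$ has period $T_n$ and $A_c(\g_n)/T_n\to0$. Such measures exist by superlinearity. For $\sigma=0$ they are those of \cite[Section 2]{PS}, by the remark preceding Proposition~1 there. We denote by $\cM\subset T^*M$ the closure of the union of their supports.

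\item[2)] {\sc Aubry set.} Let $h^T(x,y)$ be the least value of $A$ on curves in $\tM$ going from $x$ to $y$ in time $T$. The \emph{Peierls barrier} and the \emph{projected Aubry set} are
\[
h_\tH(x,y)=\liminf_{T\to\infty}\big(h^T(x,y)+cT\big),\qquad \cA_\tH=\{x\in\tM: h_\tH(x,x)=0\}.
\]

\item[3)] {\sc Ma\~n\'e set.} A curve $\g:\R\to\tM$ is \emph{semi-static} if each of its segments minimizes $A_c$ among curves with the same endpoints and any duration. The corresponding orbits form the set $\cN^*_\tH\subset T^*\tM$.
\end{itemize}

\subsection{Main results}

A level $\Sigma$ is of \emph{virtual contact type} if it is regular and its universal cover $\tS$ carries a $1$-form $\lambda$ with
\begin{equation}\label{vc}
d\lambda=\omega,\qquad \sup|\lambda|<\infty,\qquad \inf|\lambda(X)|>0 .
\end{equation}
Here $\lambda$ is of class $C^1$. The forms we construct are smooth when $H$ is. For $\sigma=0$ the following facts are known.
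\begin{enumerate}
\item For $k>c_u$, the level $\Sigma_k$ is of virtual contact type \cite{CFP,PS}.
\item If $d\geq3$, the level $\Sigma_{c_u}$ is not of virtual contact type \cite[Theorem A]{PS}.
\item On $\mathbb T^2$ the level $\Sigma_{c_u}$ can be of contact type \cite[Example 5.1]{CMP}. This is so whenever it is regular and the minimizing measure with zero homology is unique and ergodic \cite[Lemma 3.1]{MP}.
\end{enumerate}
We do not consider levels below $c_u$, for which see \cite{CMP,DMS}. Our main theorem contains (2), and holds for every $\sigma$ as above.

\medskip
\noindent{\bf Theorem A.} {\it The level $\Sigma_{c_u}$ is of virtual contact type if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] $\tM$ is diffeomorphic to $\R^2$;
\item[(b)] every orbit in $T^*\tM$ lying over $\cM$ is a non-constant periodic orbit, which $\pi$ embeds as a circle in $\tM$;
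\item[(c)] these circles are all traversed clockwise, or all counterclockwise.
\end{itemize}}
\medskip

Question I of \cite{PS} asks whether the critical level can be virtually contact on surfaces of higher genus. Theorem A gives the complete list of possible manifolds.

\begin{Cor}\label{list}
There is a Tonelli Hamiltonian on $T^*M$ with $\Sigma_{c_u}$ of virtual contact type if and only if $M$ is an orientable surface of positive genus. On such a surface, for every Riemannian metric, there are examples with $\sigma=0$ and $L=\frac12|v|^2-\alpha(v)$, where $\alpha$ is a $1$-form.
\end{Cor}

In the remaining statements $\sigma=0$. There are two natural ways of trying to strengthen (2). The first is to replace the last condition in \eqref{vc} by $\lambda(X)\neq0$, which only says that $\lambda$ is a contact form. The Aubry set decides whether this is possible.

\medskip
\noindent{\bf Theorem B.} {\it Let $d\geq3$ and $c_u>e$. The universal cover of $\Sigma_{c_u}$ carries a bounded contact form $\lambda$ with $d\lambda=\omega$ if and only if $\cA_\tH=\emptyset$.}
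\medskip

Both cases occur. The Aubry set is empty in the examples of \cite[Section 6]{PS}, and it is non-empty in the example of Section \ref{exstable}.

The second way is to ask for instability. A regular level is \emph{stable} if it carries a $1$-form $\lambda$ with $\lambda(X)>0$ and $i_Xd\lambda=0$. Instability of the critical level is one of the paradigms of \cite{CFP}. Macarini and Paternain \cite{MP} found Tonelli Hamiltonians on tori which violate it. We show that no assumption on the topology of $M$ can restore it, even for magnetic Lagrangians.

\medskip
\noindent{\bf Theorem C.} {\it On every closed connected manifold of dimension $d\geq2$ there is a smooth Lagrangian $L=\frac12|v|^2-\alpha(v)$ such that $c_u=c_0=\frac12$ and $\Sigma_{c_u}$ is stable.}
\medskip

Next we add the Ma\~n\'e set to the invariants of \cite[Theorem B]{PS}, which answers Question IV of that paper. For the Ma\~n\'e set of $M$ itself, invariance is due to Bernard \cite{Ber}. It is pointed out in \cite{PS} that his method should apply to $\tM$ when $\cA_\tH\neq\emptyset$. Our argument does not use the Aubry set.

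\medskip
\noindent{\bf Theorem D.} {\it Let $\Psi$ be a symplectomorphism of $T^*M$ such that $H'=H\circ\Psi$ is Tonelli, and let $\tP$ be a lift of $\Psi$ to $T^*\tM$. Then $\cN^*_{\tH'}=\tP^{-1}(\cN^*_\tH)$.}
\medskip

Finally, Corollary \ref{supp} shows that minimizing measures with zero homotopy are supported in $\Sigma_{c_u}$ (Question III), and Section \ref{exinf} gives a real analytic Lagrangian on a closed $3$-manifold with $h_\tH\equiv+\infty$ (Question II).

The idea of using the rotation of a simple closed orbit to obtain a contact form comes from \cite{CMP,MP}. In higher genus the angular form exists only on a non-compact cover, so the criterion of Sullivan and McDuff \cite{Sul,McD} does not apply. Lemma \ref{alt} replaces it. Its proof is modelled on the construction of subsolutions from the action potential in \cite{CIPP}. The necessity of (b) rests on an approximation of minimizing measures by \emph{simple} closed curves which are almost orbits (Proposition \ref{approx}).

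\section{Minimizing measures with zero homotopy}\label{sec2}

In this section we prove the approximation result just mentioned. We use two standard facts, for which see \cite{CI,FM}.

First, by Tonelli's theorem, $A$ attains its minimum on curves of given duration and endpoints, and the minimum depends continuously on these data. The action of closed curves is invariant under deck transformations, so $A$ also attains its minimum on closed curves of given period. Minimizers are $C^2$ solutions, and in the second case they are periodic solutions.

Second, a solution with $A(\g)\leq BT$ has speed bounded in terms of $B$. Indeed, superlinearity bounds its mean speed, and its energy is constant.

\begin{Lem}\label{simple}
For every $\eta>0$ there is a periodic solution $\g:\R/T\Z\to\tM$ with $A_c(\g)\leq\eta T$. If $c>e$, it can be chosen injective.
\end{Lem}

\begin{proof}
Let $m(T)$ be the minimum of $A/T$ on closed curves of period $T$. Since $\inf m=-c$, the first claim is clear.

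Suppose $c>e$. We may assume $\eta<c-e$. As $m\leq-e$, all the minimizers have uniformly bounded speed, and linear reparametrization shows that $m$ is continuous. By convexity, $L(x,v)\geq-e+\partial_vL(x,0)v$. The $1$-form $\partial_vL(x,0)+\theta$ has bounded exterior derivative, so its integral over a closed curve of length $O(T)$ is $O(T^2)$ as $T\to0$. Hence $m(T)\to-e$ as $T\to0$.

It follows that there is a least $T>0$ with $m(T)\leq-c+\eta$. Let $\g$ be a minimizer of this period. If $\g$ were not injective, it would split into two closed curves of smaller period. One of them would have mean action at most $-c+\eta$, contrary to the choice of $T$.
\end{proof}

To reach a prescribed measure we perturb the Lagrangian, in the spirit of \cite{Mane}.

\begin{Prop}\label{approx}
Let $\mu$ be a minimizing measure with zero homotopy and let $\chi\in C_c^\infty(TM)$. There are $C^1$ curves $Z_n:\R/T_n\Z\to T^*\tM$, with projections $\g_n$, such that:
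\begin{itemize}
\item[(i)] $|H(Z_n)-c|+|\dot Z_n-X(Z_n)|\to0$ uniformly;
\item[(ii)] $A_c(\g_n)/T_n\to0$;
\item[(iii)] $\liminf_n\int\chi\,d\mu_{\g_n}\geq\int\chi\,d\mu$;
\item[(iv)] if $c>e$, each $\g_n$ is injective.
\end{itemize}
\end{Prop}

\begin{proof}
For large $n$ the Lagrangian $L_n=L-\chi/n$ is Tonelli. Let $c_n$ and $e_n$ be its values of $c$ and $e$. They differ from $c$ and $e$ by $O(1/n)$, so $c_n>e_n$ for large $n$ if $c>e$. Testing on a sequence of curves which defines $\mu$ gives
\[
c_n\geq c+\frac1n\int\chi\,d\mu .
\]
Apply Lemma \ref{simple} to $L_n$ with $\eta=n^{-2}$. We obtain periodic solutions $\g_n$ of $L_n+\theta$ satisfying (iv) and
\[
0\leq\frac{A_c(\g_n)}{T_n}\leq\frac1n\left(\int\chi\,d\mu_{\g_n}-\int\chi\,d\mu\right)+\frac1{n^2}.
\]
This proves (ii) and (iii), and shows that the speeds are uniformly bounded.

Put $Z_n=(\g_n,\partial_vL_n(\g_n,\dot\g_n))$. In local coordinates it satisfies $\dot x=v$ and $\dot p=\partial_xL_n(x,v)-i_v\sigma$. Since $L_n-L=O(1/n)$ in $C^1$, we get $|\dot Z_n-X(Z_n)|\to0$ uniformly.

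It remains to control the energy. The energy of $L_n$ is constant along $\g_n$, so $H(Z_n)=\int E\,d\mu_{\g_n}+O(1/n)$. Consider
\[
F_n(s)=c+\frac1{T_n}\int_0^{T_n}\big(L(\g_n,s\dot\g_n)+s\,\theta(\dot\g_n)\big)\,dt .
\]
For $s>0$ this is the mean $A_c$-action of the closed curve $t\mapsto\g_n(st)$, so $F_n\geq0$. Moreover $F_n(1)\to0$, and $F_n''$ is uniformly bounded on $[\frac12,\frac32]$. Taylor's formula gives $F_n'(1)\to0$. Since
\[
F_n'(1)=\int E\,d\mu_{\g_n}-c+F_n(1),
\]
property (i) follows.
\end{proof}

\begin{Cor}\label{supp}
Every minimizing measure with zero homotopy is invariant and supported in $\Sigma_c$. In particular, $\cM$ is a non-empty compact invariant subset of $\Sigma_c$.
\end{Cor}

\begin{proof}
By (i), the Legendre transform of $(\g_n,\dot\g_n)$ is uniformly close to $Z_n$. If $\chi\geq0$ has support disjoint from $\Sigma_c$, then $\int\chi\,d\mu_{\g_n}=0$ for large $n$, and (iii) gives $\int\chi\,d\mu=0$.

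Now let $g\in C^1_c(T^*M)$ and $\delta>0$, and choose $\chi$ with $|\chi-Xg|\leq\delta$. Since $Z_n$ is closed, (i) gives $\int Xg\,d\mu_{\g_n}\to0$. By (iii), $\int Xg\,d\mu\leq2\delta$. Letting $\delta\to0$ and also using $-g$, we get $\int Xg\,d\mu=0$ for all such $g$. So $\mu$ is invariant.
\end{proof}

\section{Virtual contact property}\label{sec3}

In this section we prove Theorem A. If $c=e$, the level is singular. In that case (b) fails as well, because a constant curve at a minimum point of $L(\cdot,0)$ gives a rest point in $\cM$. So we assume $c>e$.

Write $\Sigma=\Sigma_c$ and let $\hS$ be its preimage in $T^*\tM$. Put $R=1+\max_\Sigma|X|$. By a \emph{path} we mean a Lipschitz curve $\G:[0,T]\to\hS$, $T>0$, of speed at most $R$. A \emph{loop} is a closed path. We write $\g=\pi\circ\G$ and
\[
\err(\G)=\int_0^T|\dot\G-X(\G)|\,dt .
\]
For $(x,p)\in\Sigma$, the function $v\mapsto L(x,v)+c-p(v)$ vanishes at $v=\partial_pH(x,p)$, and it is uniformly Lipschitz on bounded sets. Hence there is $C_0$ such that every path satisfies
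\begin{equation}\label{action}
\Big|A_c(\g)-\int_\G\Theta\Big|\leq C_0\err(\G).
\end{equation}

Since $c>e$, there is a smooth section $\xi$ of $T^*M$ with $H\circ\xi<c$. Radial projection from $\xi$ in each fibre is a $C^2$ retraction $\rho$ of a neighbourhood of $\Sigma$ onto $\Sigma$. As $d\rho(X)=X$ on $\Sigma$, near $\Sigma$ we have
\begin{equation}\label{retr}
|d\rho(X(z))-X(\rho(z))|\leq C_1|H(z)-c| .
\end{equation}
In particular, for the curves of Proposition \ref{approx} and large $n$, the curve $\G_n=\rho\circ Z_n$ is a loop over $\g_n$, and
\begin{equation}\label{almost}
\sup_t|\dot\G_n-X(\G_n)|\to0,\qquad A_c(\g_n)/T_n\to0 .
\end{equation}

If $\tM=\R^2$, let $w(\G)$ be the winding number of the non-zero vector $\partial_pH(\G(t))\in\R^2$ along a loop $\G$. This defines an isomorphism $\pi_1(\hS)\to\Z$, and each fibre of $\hS\to\tM$ represents a generator. For a periodic orbit, $w$ is the rotation index of its projection. By Hopf's theorem on turning tangents, an embedded circle has rotation index $+1$ or $-1$, according to its orientation.

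\begin{proof}[Proof of Theorem A: necessity]
Let $\lambda$ satisfy \eqref{vc}. On $\tS$ we can write $\lambda=\Theta+df$ with $df$ bounded, and $\lambda(X)$ has constant sign. Given a loop $\G$, let $D(\G)$ be the distance between the endpoints of a lift to $\tS$. Integrating $\lambda$ along this lift gives
\[
T\inf|\lambda(X)|\leq\Big|\int_\G\Theta\Big|+\|df\|_\infty D(\G)+\|\lambda\|_\infty\err(\G).
\]
By \eqref{action}, there is therefore $K$ such that all loops satisfy
\begin{equation}\label{period}
T\leq K\big(A_c(\g)+\err(\G)+D(\G)\big).
\end{equation}

\emph{Condition} (a). If $\tM$ is not a plane, then either $d\geq3$ and $\hS$ is simply connected, or $\tM=S^2$ and $\pi_1(\hS)=\Z/2$. In both cases the loops $\G_n$ of \eqref{almost}, traversed twice, have $D=0$. This contradicts \eqref{period}.

Thus $\tM=\R^2$. The fibres have bounded length, so after enlarging $K$ we have
\begin{equation}\label{period2}
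T\leq K\big(A_c(\g)+\err(\G)+|w(\G)|\big).
\end{equation}

\emph{Condition} (b). Consider the periodic orbits in $\hS$ which have period at most $2K$ and $A_c=0$. Let $P\subset\Sigma$ be the union of their projections. Since $X$ has no zeros on $\Sigma$, periods are bounded away from zero, and $P$ is compact. We claim that $\cM\subset P$.

Let $\mu$ be a minimizing measure with zero homotopy, and let $\chi\geq0$ have compact support disjoint from $P$. Take the corresponding loops $\G_n$. By \eqref{almost}, $\dot\g_n$ is uniformly close to $\partial_pH(\G_n)$, whose norm is bounded away from zero. So for large $n$ the periods $T_n$ are bounded away from zero, and the injective curve $\g_n$ is an embedded circle with rotation index $w(\G_n)$. Hence $|w(\G_n)|=1$, and \eqref{period2} gives $T_n\leq2K$ for large $n$.

After applying deck transformations and passing to a subsequence, the $\G_n$ converge uniformly to a periodic orbit with period at most $2K$ and $A_c=0$. This orbit lies over $P$, so $\int\chi\,d\mu_{\g_n}\to0$ along the subsequence. Proposition \ref{approx}(iii) gives $\int\chi\,d\mu=0$, which proves the claim.

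Now let $\G$ be an orbit over $P$, with least period $T$. Suppose that $\g(s)=\g(t)$ with $0<t-s<T$. Then $\g$ splits into two closed curves whose $A_c$-actions are non-negative and add up to zero. So $\g|_{[s,t]}$ is a minimizer among closed curves of its period. It is therefore a periodic solution, contrary to the choice of $T$. This proves (b).

\emph{Condition} (c). Suppose that $\G_+$ and $\G_-$ are orbits over $P$ with $w(\G_\pm)=\pm1$. Fix a path joining them. Form a loop by going $N$ times around $\G_+$, along the path, $N$ times around $\G_-$, and back along the path. It has $w=0$, and its action and error do not depend on $N$. For large $N$ this contradicts \eqref{period2}.
\end{proof}

For the converse we need the following alternative. We postpone its proof to the end of the section.

\begin{Lem}\label{alt}
Let $\beta$ be a bounded continuous $1$-form on $\hS$ and let $\eta>0$. At least one of the following holds:
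\begin{itemize}
\item[(I)] there is a $C^2$ function $f$ with $df$ bounded and $\inf\,(\beta+df)(X)>0$;
\item[(II)] there is a loop $\G$ with $\err(\G)\leq\eta T$ and $\int_\G\beta\leq\eta T$.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Theorem A: sufficiency]
Assume (a)--(c). Give $M$ a metric of constant curvature $0$ or $-1$. Identify $\tM$ with the Euclidean plane or the upper half-plane, in such a way that the orbits over $\cM$ have $w=+1$.

\emph{Step 1: a bounded angular form.} Let $\varphi$ be the angle between a unit tangent vector and the horizontal direction. The closed form $d\varphi$ is bounded on the unit tangent bundle of $\tM$. This is clear in the Euclidean case. On the half-plane $\{y>0\}$, the connection form $d\varphi+dx/y$ and the form $dx/y$ are both bounded.

Send $(x,p)\in\hS$ to the unit vector in the direction of the metric dual of $p-\xi(x)$, and let $\tau$ be the pull-back of $d\varphi/2\pi$. This map is the lift of a $C^2$ map defined on $\Sigma$, so $\tau$ is a bounded closed $C^1$ form. By convexity,
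\[
\langle p-\xi(x),\partial_pH(x,p)\rangle\geq c-H(x,\xi(x))>0 .
\]
Consequently $\int_\G\tau=w(\G)$ for every loop.

\emph{Step 2: positivity near $\cM$.} Let $\phi_t$ be the flow of $X$, and put
\[
I_t(z)=\int_0^t\tau(X)(\phi_sz)\,ds .
\]
Since $\tau$ is closed, for a curve $\kappa$ from $z$ to $z'$ we have $I_t(z')-I_t(z)=\int_{\phi_t\circ\kappa}\tau-\int_\kappa\tau$. Thus for fixed $t$ the function $I_t$ is Lipschitz on all of $\hS$.

Let $z\in\cM$ and let $t$ be the least period of its lifts. Then $I_t=1$ at every lift of $z$, so $I_t\geq\frac12$ on the whole preimage of a neighbourhood of $z$. By compactness there is $t_*$ such that every point over $\cM$ satisfies $I_t\geq\frac12$ for some $t\in(0,t_*]$. As $\cM$ is invariant, we can apply this repeatedly along an orbit. Over $\cM$ we obtain
\[
I_t\geq\tfrac12(t/t_*-1)-R\|\tau\|_\infty t_*\qquad\text{for all }t>0.
\]
Fix $t_0$ with $I_{t_0}\geq2$ over $\cM$. Then $I_{t_0}\geq1$ over some open neighbourhood $U$ of $\cM$ in $\Sigma$.

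The form $\bar\tau=\int_0^{t_0}\phi_t^*\tau\,dt$ is bounded and continuous, and $\bar\tau(X)=I_{t_0}$. Its integral over a loop is $t_0w(\G)$. Hence
\begin{equation}\label{turn}
t_0\,w(\G)\geq\int_0^TI_{t_0}(\G(t))\,dt-\|\bar\tau\|_\infty\err(\G).
\end{equation}

\emph{Step 3: the contact form.} Apply Lemma \ref{alt} with $\beta=\Theta+\tau/n$ and $\eta=n^{-2}$. If (I) holds for some $n$, the pull-back of $\Theta+\tau/n+df$ to $\tS$ satisfies \eqref{vc}, and we are done.

Otherwise, using \eqref{action}, we get loops $\G_n$ with
\[
\err(\G_n)\leq\frac{T_n}{n^2},\qquad A_c(\g_n)+\frac{w(\G_n)}n\leq\frac{(C_0+1)T_n}{n^2}.
\]
Since $A_c(\g_n)\geq0$, it follows that
\begin{equation}\label{noturn}
\limsup_n w(\G_n)/T_n\leq0 .
\end{equation}
Since $|w(\G_n)|\leq R\|\tau\|_\infty T_n$, it also follows that $A_c(\g_n)/T_n\to0$. So a subsequence of $\mu_{\g_n}$ converges to a minimizing measure $\mu$ with zero homotopy.

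The mean value of $|\dot\g_n-\partial_pH(\G_n)|$ tends to zero. Therefore the measures equidistributed along the projections of the $\G_n$ to $\Sigma$ also converge to $\mu$. As $\mu$ is supported in $\cM$, the proportion of time which $\G_n$ spends over $U$ tends to one. The function $I_{t_0}$ is bounded, so \eqref{turn} gives $\liminf w(\G_n)/T_n\geq1/t_0$ along the subsequence. This contradicts \eqref{noturn}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{alt}]
Suppose that (II) fails. Put $K=1+R\|\beta\|_\infty/\eta$, and for a path $\G$ let
\[
J(\G)=\int_\G\beta+K\err(\G)-\eta T .
\]
Then $J\geq0$ on loops. If $\err(\G)\leq\eta T$, this holds because (II) fails. Otherwise it follows from $\int_\G\beta\geq-R\|\beta\|_\infty T$ and the choice of $K$.

Fix $z_0\in\hS$ and let $u(z)$ be the infimum of $J$ over paths from $z_0$ to $z$. It is finite, since all these paths can be closed up by one fixed path. Appending paths of unit speed shows that $u$ is Lipschitz with constant $K'=\|\beta\|_\infty+KR$. Appending a piece of orbit gives
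\[
u(\phi_tz)-u(z)\leq\int_0^t\big(\beta(X)(\phi_sz)-\eta\big)\,ds .
\]
So almost everywhere $|du|\leq K'$ and $du(X)\leq\beta(X)-\eta$.

These two conditions are convex in $du$ and continuous in the base point, so the usual smoothing applies (compare \cite[Appendix]{FM}). Take a locally finite partition of unity $(\psi_i)$ with compact supports in charts. Let $u_i$ be a mollification of $u$ in the $i$-th chart, and put $\bar u=\sum\psi_iu_i$. Then
\[
d\bar u=\sum\psi_i\,du_i+\sum(u_i-u)\,d\psi_i .
\]
If each mollification is fine enough, $|d\bar u|\leq K'+1$ and $d\bar u(X)\leq\beta(X)-\eta/2$. So $f=-\bar u$ satisfies (I).
\end{proof}

\section{Action-minimizing sets in the universal cover}\label{sec4}

In this section we prove Theorems B and D. From now on $\sigma=0$ and $\theta=0$. Both proofs use the familiar fact that rounding a corner saves a definite amount of action.

\begin{Lem}\label{corner}
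Given $V,\delta>0$, there is $\eta>0$ with the following property. Let $\g_-:[-1,0]\to\tM$ and $\g_+:[0,1]\to\tM$ be solutions of speed at most $V$, with $\g_-(0)=\g_+(0)$ and $|\dot\g_-(0)-\dot\g_+(0)|\geq\delta$. Then
\[
A(\g_-)+A(\g_+)-h^2(\g_-(-1),\g_+(1))\geq\eta .
\]
\end{Lem}

\begin{proof}
The left-hand side is positive, because minimizers have no corners. It is a continuous function of the two tangent vectors at time $0$, and these range over a compact set modulo deck transformations.
\end{proof}

\subsection{Aubry set}

\begin{proof}[Proof of Theorem B]
Since $d\geq3$, we have $\tS=\hS$.

Suppose first that $\cA_\tH=\emptyset$. By the theorem of Fathi and Siconolfi \cite{FS}, which applies to lifts of Tonelli Hamiltonians, there is a $C^1$ function $u$ on $\tM$ with $H(x,d_xu)\leq c$, the inequality being strict outside $\cA_\tH$. In our case it is strict everywhere. After an approximation in the strong $C^1$ topology we may take $u$ smooth. By superlinearity, $\lambda=\Theta-\pi^*du$ is bounded on $\hS$. By convexity,
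\[
\lambda(X)=\langle p-d_xu,\partial_pH(x,p)\rangle\geq c-H(x,d_xu)>0 .
\]

Conversely, let $x\in\cA_\tH$. We construct loops through the fibre over $x$ whose \emph{total} action and error tend to zero. The function $g(T)=h^T(x,x)+cT$ is continuous and non-negative, and there are $S_n\to\infty$ with $g(S_n)\leq n^{-2}$. Let $T_n$ minimize
\[
T\longmapsto g(T)+\tfrac1n|\log(T/S_n)|
\]
on $(0,\infty)$. Then $g(T_n)\leq n^{-2}$ and $|\log(T_n/S_n)|\leq1/n$, so $T_n\to\infty$. Let $\g_n$ realize $h^{T_n}(x,x)$. Denote by $k_n$ its energy and by $Z_n$ the corresponding orbit segment.

Let $a(s)$ be the $A_c$-action of $t\mapsto\g_n(t/s)$, $0\leq t\leq sT_n$. By the choice of $T_n$,
\[
a(s)\geq g(sT_n)\geq a(1)-\tfrac1n|\log s| .
\]
Differentiation gives $a'(1)=T_n(c-k_n)$. Therefore $T_n|k_n-c|\leq1/n$. Moreover $|\dot\g_n(T_n)-\dot\g_n(0)|\to0$, since otherwise Lemma \ref{corner} would produce a closed curve with $A_c<0$.

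Close up $\rho\circ Z_n$ by a unit speed arc in the fibre of $\hS$ over $x$, of length tending to zero. By \eqref{retr}, the resulting loops $\G_n$ have $\err(\G_n)\to0$. By \eqref{action}, $\int_{\G_n}\Theta\to0$.

Suppose that $\lambda$ is a bounded contact form with $d\lambda=\omega$. Then $\lambda-\Theta$ is exact and $\lambda(X)$ has constant sign. Hence
\[
\int_0^1|\lambda(X)(\G_n(t))|\,dt\leq\Big|\int_{\G_n}\Theta\Big|+\|\lambda\|_\infty\err(\G_n)\longrightarrow0 .
\]
But the arcs $\G_n([0,1])$ lie in a fixed compact set, on which $|\lambda(X)|$ has a positive minimum. This is a contradiction.
\end{proof}

\subsection{Ma\~n\'e set}

\begin{proof}[Proof of Theorem D]
Primes refer to $H'$. By \cite[Theorem B(1)]{PS}, $c_u(H')=c_u(H)=c$. Write $\tP^*\Theta-\Theta=dG$. If $Z':[a,b]\to T^*\tM$ is an orbit segment of $H'$, then $Z=\tP\circ Z'$ is one of $H$. The action of an orbit segment is $\int(\Theta-H\,dt)$, so the projections $\zeta'$ and $\zeta$ satisfy
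\begin{equation}\label{transfer}
A_c(\zeta)=A'_c(\zeta')+G(Z'(b))-G(Z'(a)).
\end{equation}
The form $dG$ and the map $\tP$ are lifted from $T^*M$. So $G$ and $\pi\circ\tP$ are uniformly Lipschitz on the fibres of any given sublevel of $H'$.

Let $\G$ be an orbit in $\cN^*_\tH$ and let $\G'=\tP^{-1}\circ\G$, with projections $\g$ and $\g'$. By symmetry it suffices to show that $\g'$ is semi-static. Let $\Phi(x,y)$ be the infimum of $A'_c$ over curves from $x$ to $y$ of duration at least one. It is finite because $A'_c\geq0$ on closed curves. Put
\[
D_n=A'_c(\g'|_{[-n,n]})-\Phi(\g'(-n),\g'(n))\geq0 .
\]
Any competitor can be prolonged by pieces of $\g'$. This shows that $D_n$ is non-decreasing, and that $\g'$ is semi-static if all $D_n$ vanish. So it is enough to prove that $D_n\to0$.

By Tonelli's theorem there is a solution $\zeta'_n:[0,T_n]\to\tM$ from $\g'(-n)$ to $\g'(n)$, with $T_n\geq1$, whose action exceeds the infimum by at most $1/n$. Let $Z'_n$ be its orbit segment and $\ell_n$ its length. A unit speed geodesic followed by a rest of duration one shows that $\Phi(x,y)\leq B(1+\operatorname{dist}(x,y))$ for some $B>0$. By superlinearity there is $B'$ such that
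\[
(B+1)\ell_n-B'T_n\leq A'_c(\zeta'_n)\leq B(1+\ell_n)+1 .
\]
So $\ell_n/T_n$ is bounded, and the $Z'_n$ have bounded energy. In particular the distances
\[
\varepsilon_n=|Z'_n(0)-\G'(-n)|+|Z'_n(T_n)-\G'(n)|,
\]
measured in the fibres, are bounded.

Let $\zeta_n=\pi\circ\tP\circ Z'_n$. Its endpoints are within $O(\varepsilon_n)$ of $\g(-n)$ and $\g(n)$. Join them to these points by unit speed geodesics. As $\g$ is semi-static, we get $A_c(\g|_{[-n,n]})\leq A_c(\zeta_n)+O(\varepsilon_n)$. Applying \eqref{transfer} to both curves gives
\begin{equation}\label{defect}
D_n\leq A'_c(\g'|_{[-n,n]})-A'_c(\zeta'_n)+\frac1n\leq C\varepsilon_n+\frac1n
\end{equation}
with $C$ independent of $n$. Thus $D_n$ is bounded, and so $D_{n+1}-D_n\to0$.

Suppose that $\varepsilon_n$ does not tend to zero. Consider the concatenation of $\g'|_{[-n-1,-n]}$, $\zeta'_n$ and $\g'|_{[n,n+1]}$. Along a subsequence it has a corner whose size is bounded below. Rounding this corner by Lemma \ref{corner} gives $D_{n+1}\geq D_n-1/n+\eta$ with a fixed $\eta>0$, which is impossible. Hence $\varepsilon_n\to0$, and \eqref{defect} gives $D_n\to0$.
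\end{proof}

\section{Some examples}\label{examples}

In this section we prove Corollary \ref{list} and Theorem C, and exhibit an infinite Peierls barrier. Each example is a Lagrangian $L=\frac12|v|^2-\alpha(v)$, where $\alpha$ is a smooth $1$-form with $|\alpha|\leq1$. Then $e=0$ and
\begin{equation}\label{square}
L+\tfrac12=\tfrac12|v-\alpha^\sharp|^2+\tfrac12(1-|\alpha|^2)\geq0 .
\end{equation}

Let $\cC\subset M$ be a non-empty finite union of disjoint, oriented, embedded, contractible circles. Call $\alpha$ \emph{adapted} to $\cC$ if $|\alpha|<1$ off $\cC$ and $\alpha^\sharp$ is the positive unit tangent along $\cC$. Such forms exist for every metric: extend the unit tangent to a tubular neighbourhood with norm one, and multiply it by a cut-off function equal to one only on $\cC$.

For an adapted form, \eqref{square} vanishes exactly at the positive unit tangents of $\cC$. It follows that $c_u=c_0=\frac12$, that these tangents form periodic orbits, and that $\cM$ is their union. This is a variant of \cite[Example 5.1]{CMP}.

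\subsection{Examples with $\Sigma_{c_u}$ of virtual contact type}

\begin{proof}[Proof of Corollary \ref{list}]
Suppose that $\Sigma_{c_u}$ is of virtual contact type. By (a), $M$ is a surface covered by the plane. Deck transformations permute the circles in (b), so by (c) they preserve orientation. Hence $M$ is orientable of positive genus.

Conversely, on such a surface let $\cC$ be the boundary of a small disc and let $\alpha$ be adapted to it. The lifts of $\cC$ are embedded circles with the same orientation, and Theorem A applies.
\end{proof}

In genus at least two these levels are not of contact type, by \cite{CMP}. If $\cC$ consists instead of two small circles with opposite orientations, then (c) fails, and the critical level is regular but not virtually contact.

\subsection{Example with $\Sigma_{c_u}$ stable}\label{exstable}

We arrange that the minimizing orbit links an invariant submanifold of codimension two in the level. The linking form then takes the place of $\tau$. Its singularity is removed by interpolating along a first integral, a device also used in \cite[Proposition 2.3]{MP} and \cite{CV}.

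\begin{proof}[Proof of Theorem C]
On the round sphere $S^d\subset\R^{d+1}$ write $x_0=\sin s$ and $(x_1,\dots,x_d)=y\cos s$, with $y\in S^{d-1}$. Let $\cC$ be the great circle $t\mapsto(\sin t,\cos t,0,\dots,0)$. Choose a small closed ball $D\subset\{s>\frac12\}$ disjoint from $\cC$. Regard $M$ as the connected sum $S^d\#M$, formed in the interior of $D$, and give it a metric which is round on $S^d\setminus D$. The circle $\cC$ is contractible, because $S^d\setminus D$ is a ball.

Consider $\alpha_1=d(sy_1)$ on $\{|s|<\frac12\}$ and $\alpha_2=x_1dx_0-x_0dx_1$. We have
\[
|\alpha_1|^2=y_1^2+\frac{s^2}{\cos^2s}(1-y_1^2),\qquad|\alpha_2|^2=x_0^2+x_1^2 .
\]
Both forms have norm less than one off $\cC$, and along $\cC$ both are dual to the unit tangent. Put
\[
\alpha=\psi_1\alpha_1+(1-\psi_1)\psi_2\alpha_2 ,
\]
where $\psi_1,\psi_2$ are smooth with values in $[0,1]$. We take $\psi_1$ supported in $\{|s|<\frac12\}$ and equal to one on $\{|s|\leq\frac14\}$, and $\psi_2$ supported in $S^d\setminus D$ and equal to one on $\cC$. Then $\alpha$ is adapted to $\cC$, so $c_u=c_0=\frac12$. Also $d\alpha=0$ on $\{|s|<\frac14\}$.

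Identify $\Sigma_{1/2}$ with the unit tangent bundle. Then $\Theta=\Theta_0-\pi^*\alpha$, where $\Theta_0=\langle v,d\pi(\cdot)\rangle$ satisfies $\Theta_0(X)=1$. So $\Theta(X)=1-\alpha(v)\geq0$, with equality only on the orbit $\G=(\cC,\dot\cC)$.

Extend $x_0$ from $S^d\setminus D$ to a smooth function $a$ on $M$ which exceeds $\sin\frac14$ on the rest of $M$. On $\Sigma_{1/2}$ define
\[
b(x,v)=d_xa(v),\qquad Q=a^2+b^2,\qquad \nu=\frac{b\,da-a\,db}{Q}.
\]
The form $\nu$ is closed on $\{Q>0\}$. The open set $W=\{Q<\sin^2\frac14\}$ lies over $\{|s|<\frac14\}$, where $X$ is the geodesic vector field of the round sphere. So on $W$ we have $Xa=b$ and $Xb=-a$, and therefore
\begin{equation}\label{onW}
XQ=0,\qquad i_Xd\Theta_0=0,\qquad \nu(X)=1\ \text{ where }Q>0 .
\end{equation}

Let $\kappa$ be a smooth function which vanishes near $0$ and equals one on $[\frac12\sin^2\frac14,\infty)$. The form
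\[
\beta=\kappa(Q)\,\nu+(1-\kappa(Q))\,\Theta_0
\]
is smooth on $\Sigma_{1/2}$. Its derivative
\[
d\beta=\kappa'(Q)\,dQ\wedge(\nu-\Theta_0)+(1-\kappa(Q))\,d\Theta_0
\]
is supported in $W$, and \eqref{onW} gives $i_Xd\beta=0$.

Along $\G$ we have $a=\sin t$ and $b=\cos t$, so $Q=1$ and $\beta(X)=1$. Thus $\beta(X)>0$ on a neighbourhood of $\G$, while $\Theta(X)$ has a positive lower bound outside this neighbourhood. For small $\varepsilon>0$, the form $\lambda=\Theta+\varepsilon\beta$ satisfies $\lambda(X)>0$ and $i_Xd\lambda=0$.
\end{proof}

\subsection{Example with $h_\tH\equiv+\infty$}\label{exinf}

We modify the Heisenberg example of \cite{CFP}, whose barrier was shown to be finite in \cite[Section 6.1]{PS}. Let $\tM=\R^3$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),
\]
and let $M$ be its quotient by the left action of the integer points. Put $\psi(x)=\cos^2(\pi x)$ and $q=\dot z-x\dot y$. The real analytic Lagrangian
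\[
L=\tfrac12(\dot x^2+\dot y^2+q^2)-\psi(x)\,q
\]
descends to $M$.

\begin{Prop}
This Lagrangian has $c_u=\frac12$ and $h_\tH\equiv+\infty$.
\end{Prop}

\begin{proof}
Formula \eqref{square} becomes
\[
L+\tfrac12=\tfrac12\big(\dot x^2+\dot y^2+(q-\psi)^2+1-\psi^2\big)\geq0 .
\]
The curve $t\mapsto(0,0,t)$, $0\leq t\leq N^2$, has $A_{1/2}=0$. Close it up by a unit speed curve with $q=0$ lying over a square of side $N$ in the $(x,y)$-plane, oriented so that $\oint x\,dy=-N^2$. The resulting closed curve has period $N^2+4N$ and $A_{1/2}=4N$. Hence $c_u=\frac12$.

Now let $\g$ be a closed curve of period $T$ through the origin, with $A_{1/2}(\g)\leq B$. Since $L+\frac12\geq|\dot x|\sqrt{1-\psi^2}$, each crossing of a unit interval by $x$ costs a fixed positive amount of action. So $|x|\leq B'$ along $\g$, where $B'$ depends only on $B$. As $z$ is periodic and $\int\dot y^2\,dt\leq2B$,
\[
\int_0^Tq\,dt=-\int_0^Tx\dot y\,dt\leq B'\sqrt{2BT}.
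\]
On the other hand, $\int(q-\psi)^2dt\leq2B$ and $\int(1-\psi)\,dt\leq\int(1-\psi^2)\,dt\leq2B$. Therefore
\[
\int_0^Tq\,dt\geq T-2B-\sqrt{2BT}.
\]
These two inequalities bound $T$ in terms of $B$, so $h_\tH(0,0)=+\infty$. The barrier is finite either everywhere or nowhere \cite[Section 4.1]{PS}, and the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} P. Bernard, \emph{Symplectic aspects of Mather theory}, Duke Math. J. 136 (2007), 401--420.

\bibitem{CFP} K. Cieliebak, U. Frauenfelder and G. P. Paternain, \emph{Symplectic topology of Ma\~n\'e's critical values}, Geom. Topol. 14 (2010), 1765--1870.

\bibitem{CV} K. Cieliebak and E. Volkov, \emph{First steps in stable Hamiltonian topology}, J. Eur. Math. Soc. 17 (2015), 321--404.

\bibitem{Con} G. Contreras, \emph{The Palais--Smale condition on contact type energy levels for convex Lagrangian systems}, Calc. Var. Partial Differential Equations 27 (2006), 321--395.

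\bibitem{CI} G. Contreras and R. Iturriaga, \emph{Global minimizers of autonomous Lagrangians}, IMPA, Rio de Janeiro, 1999.

\bibitem{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain, \emph{Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values}, Geom. Funct. Anal. 8 (1998), 788--809.

\bibitem{CMP} G. Contreras, L. Macarini and G. P. Paternain, \emph{Periodic orbits for exact magnetic flows on surfaces}, Int. Math. Res. Not. 2004, no. 8, 361--387.

\bibitem{DMS} L. Deschamps, L. Maier and T. Stalljohann, \emph{On the contact type conjecture for exact magnetic systems}, arXiv:2508.01113.

\bibitem{FM} A. Fathi and E. Maderna, \emph{Weak KAM theorem on non compact manifolds}, NoDEA Nonlinear Differential Equations Appl. 14 (2007), 1--27.

\bibitem{FS} A. Fathi and A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. 155 (2004), 363--388.

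\bibitem{MP} L. Macarini and G. P. Paternain, \emph{On the stability of Ma\~n\'e critical hypersurfaces}, Calc. Var. Partial Differential Equations 39 (2010), 579--591.

\bibitem{Mane} R. Ma\~n\'e, \emph{Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity 9 (1996), 273--310.

\bibitem{Mat} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. 207 (1991), 169--207.

\bibitem{McD} D. McDuff, \emph{Applications of convex integration to symplectic and contact geometry}, Ann. Inst. Fourier 37 (1987), 107--133.

\bibitem{PS} G. P. Paternain and A. Sorrentino, \emph{Symplectic and contact properties of the Ma\~n\'e critical value of the universal cover}, NoDEA Nonlinear Differential Equations Appl. 21 (2014), 679--708; arXiv:1309.1001.

\bibitem{Sul} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.

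\end{thebibliography}

\end{document}
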